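\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,enumitem,a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence of the fully discrete JKO scheme: a short proof]
{A short proof of the convergence of the fully discrete JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
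Hraivoronska and Santambrogio showed that the JKO scheme with time step $\tau$,
restricted to measures on a grid of mesh $h$, converges as $h,\tau,h/\tau\to0$,
both for nonlinear diffusion with drift and for the crowd motion model. We prove
both theorems by one short argument. It rests on a linear inequality between the
discrete pressure and the discrete flux, which passes to weak limits and gives the
equation directly. No chain rule and no strict convexity of the energy are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO} constructed solutions of the
Fokker--Planck equation by repeatedly minimizing an energy plus a squared
Wasserstein distance from the previous state. Their method now covers many
evolution equations \cite{AGS,San}. Each step becomes a finite-dimensional
problem if the competitors are required to live on a grid. Hraivoronska and
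Santambrogio \cite{HS} introduced this fully discrete scheme and proved that it
converges when the mesh $h$ is negligible compared with the time step $\tau$. They
also showed, on the example of a linear potential, that this condition cannot be
dropped.

The purpose of this paper is to give a simpler proof of their convergence
theorems. The proof is self-contained apart from textbook facts about convex
functions, weak convergence, and $BV$ and Sobolev spaces.

\subsection{The scheme and the equations that it approximates}
Let $\Omega\subset\R^d$ be a bounded domain and $\calT^h=h\Z^d\cap\Omega$. Given a
convex function $f$ and a potential $V$, the scheme is
\begin{equation}\label{eq:scheme}\tag{JKO$^{h,\tau}$}
  \mu_k\in\operatorname*{arg\,min}_{\rho\in\calP(\calT^h)}
  \Big\{\calF^h(\rho)+\frac1{2\tau}W_2^2(\rho,\mu_{k-1})\Big\},
\end{equation}
where $W_2$ is the quadratic Wasserstein distance of $\R^d$ and
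\[
  \calF^h(\rho)=h^d\sum_{x\in\calT^h}\big(f(u_x)+V(x)u_x\big)
  \qquad\text{for }\rho=h^d\sum_{x\in\calT^h}u_x\delta_x .
\]
The limit equation has the form
\begin{equation}\label{eq:PDE}
  \partial_tu+\operatorname{div}j=0,\qquad j=-\nabla p-u\nabla V
  \qquad\text{in }(0,T)\times\Omega,
\end{equation}
with no flux through $\partial\Omega$. For nonlinear diffusion the pressure is
$p=L(u)$, where $L'(s)=sf''(s)$. For crowd motion, $f$ encodes the constraint
$u\le1$, and the pressure satisfies $p\ge0$ and $p(1-u)=0$.

\subsection{Contribution}
One step of \eqref{eq:scheme} comes with a discrete flux $j$ and a discrete
pressure $p$. Our main observation is that, for each of the $2d$ coordinate
directions $e$,
\begin{equation}\label{eq:key-intro}
  \frac{p_x-p_{x+he}}h\le e\cdot j_x+u_x\frac{V(x+he)-V(x)}h+\frac h{2\tau}\,u_x .
\end{equation}
This inequality is linear in $(u,j,p)$, so weak convergence suffices to pass to
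the limit. The last term disappears because $h/\tau\to0$, and the inequalities for
$e$ and $-e$ together become the identity $j=-\nabla p-u\nabla V$. Summing
\eqref{eq:key-intro} over the grid also bounds $p$ in $BV$. With this bound,
monotonicity identifies the relation between $p$ and $u$ in the limit.

The proof in \cite{HS} aims instead at an energy-dissipation inequality (EDI),
which is quadratic. It uses variational and geodesic interpolations, three
discrete Fisher informations with their lower limits, and strong compactness of
the densities. It also needs an estimate on the edges where the drift reverses the
upwind direction, and a separate analysis with truncated pressures for crowd
motion. In the diffusion case, the step from the EDI to the equation relies on a
chain rule, which \cite{HS} quotes under further hypotheses.

Our convergence proof uses none of these. In particular, we obtain a
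distributional solution for every admissible $f$, and the quantitative convexity
assumption (fV) of \cite{HS} becomes unnecessary. The EDI itself follows
afterwards as a short corollary.

\subsection{Related work}
The closest work is \cite{HS}, which contains the only earlier proof that we know.
We take from it the idea of comparing a node with its neighbors in the optimality
conditions \cite[Lemma~4.4]{HS}. There the resulting inequality is squared. Here
it is averaged against the transport plan and rewritten in terms of the pressure.

Passing to the limit in an approximate Euler--Lagrange equation is the original
strategy of \cite{JKO}; see \cite{Agueh} and \cite[Chapter~8]{San} for nonlinear
diffusion, and \cite{MRS} for crowd motion. Jacobs, Kim and Tong \cite{JKT} use
convex duality to treat general energies in the JKO scheme without a grid. Our
identification of the pressure is a form of Minty's monotonicity argument
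\cite{Minty}. Related compactness arguments for degenerate parabolic equations
appear in \cite{AL,ACM}, and the passage from compactness at fixed times to
convergence in measure follows Rossi and Savar\'e \cite{RS}. The orthogonality
argument in Lemma~\ref{lem:orth} is that of \cite{DMS} and
\cite[Proposition~2.5]{HS}. The interpolation used in Section~\ref{sec:EDI} is
De Giorgi's \cite[Chapter~3]{AGS}.

Other perturbations of the JKO scheme have been studied as well. Minimizing
movements along a sequence of energies are the subject of \cite{BCGS,Fl}, entropic
regularization is considered in \cite{BHS}, and particle approximations at a fixed
time step in \cite{DGW}. We do not use these results.

\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:setting} fixes the notation and states
the results. Section~\ref{sec:diffusion} proves convergence to \eqref{eq:PDE} for
both models at once, which settles the diffusion case. Section~\ref{sec:crowd}
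shows that, for crowd motion, the limit velocity is the required projection. This
completes the proof of the main theorems. The EDI is derived in
Section~\ref{sec:EDI}.

\section{Setting of the problem and statement of the main results}\label{sec:setting}

\subsection{Continuous models}
Throughout, $T>0$ and $\Omega\subset\R^d$ is a bounded connected open set with
Lipschitz boundary. Convex domains and smooth domains are included. The energy of
a probability measure $\rho=u\calL^d$ on $\Omega$ is
$\calF(\rho)=\int_\Omega(f(u)+Vu)\dd x$. Each model is described by a maximal
density $M$ and a continuous nondecreasing function $L:[0,M)\to[0,\infty)$ with
$L(0)=0$.

\subsubsection{Nonlinear diffusion equation}\label{sec:model-D}
Let $f:[0,\infty)\to\R$ be convex, continuous,\footnote{A convex function may have
$f(0)>f(0^+)$. Replacing $f(0)$ by $f(0^+)$ can only lower the functional in
\eqref{eq:scheme}, and it leaves the infimum unchanged because measures charging
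every node are dense. So minimizers remain minimizers, and
Theorem~\ref{th:diffusion} covers this case too.} and $C^1$ on $(0,\infty)$.
Subtracting a constant, we assume $f(0)=0$. We set
\[
  M=\infty,\qquad L(0)=0,\qquad L(s)=sf'(s)-f(s)\quad\text{for }s>0 .
\]
Convexity gives $0\le L(s)\le f(2s)-2f(s)$ and $L(b)-L(a)\ge a(f'(b)-f'(a))$ for
$0<a<b$. Hence $L$ is continuous and nondecreasing. The equation is
\begin{equation}\label{eq:diffusion}
  \partial_tu=\Delta L(u)+\operatorname{div}(u\nabla V).
\end{equation}

\subsubsection{Crowd motion model}\label{sec:model-CM}
Let $f=0$ on $[0,1]$ and $f=+\infty$ on $(1,\infty)$. We set $M=1$ and $L=0$. For
$\rho=u\calL^d$ with $u\le1$, define
\begin{align*}
  H^1_u&=\{q\in H^1(\Omega):\ q\ge0,\ q(1-u)=0\text{ a.e.}\},\\
  C_\rho&=\Big\{w\in L^2(\Omega;\R^d):\ \int_\Omega\nabla q\cdot w\dd\rho\le0
  \text{ for all }q\in H^1_u\Big\}.
\end{align*}
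The model of \cite{MRS} is
\begin{equation}\label{eq:crowd}
  \partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
  v=\operatorname{Proj}_{C_\rho}(-\nabla V).
\end{equation}

\medskip
In either model, we call $p$ a \emph{pressure for} $u$ if
\begin{equation}\label{eq:law}
  p\ge0,\qquad\text{and}\qquad p=L(u)\ \text{ wherever }u<M .
\end{equation}
This means $p=L(u)$ in the first model, and $p\ge0$, $p(1-u)=0$ in the second. The
quotient $|j|^2/u$ is taken to be $0$ if $u=0$ and $j=0$, and $+\infty$ if $u=0$
and $j\neq0$.

\begin{definition}[Weak solution]\label{def:solution}
A curve $\rho_t=u_t\calL^d$ in $\calP(\Omega)$ with $u\le M$ is a \emph{weak
solution} of \eqref{eq:PDE} if $u$ has a pressure $p\in L^2(0,T;W^{1,1}(\Omega))$
such that the flux $j=-\nabla p-u\nabla V$ satisfies
$\int_0^T\!\int_\Omega|j|^2/u<\infty$ and
\begin{equation}\label{eq:CE}
  \int_\Omega\varphi\dd\rho_t-\int_\Omega\varphi\dd\rho_0
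  =\int_0^t\!\!\int_\Omega\nabla\varphi\cdot j\dd x\dd s
  \qquad\text{for all }t\in[0,T],\ \varphi\in C^\infty(\R^d).
\end{equation}
\end{definition}

Since $\varphi$ is unrestricted on $\partial\Omega$, this is the distributional
formulation with the no-flux boundary condition.

\subsection{Discretization}
We identify a function on $\calT^h$ with the function on $\R^d$ that takes the
same value on the whole cell $x+[-h/2,h/2)^d$ of each node $x\in\calT^h$ and
vanishes elsewhere. For $h\le1$, all these cells lie in a fixed ball
$B\supset\overline\Omega$. As $|\partial\Omega|=0$, we have
$h^d\#\calT^h\to|\Omega|$ when $h\to0$.

Let $\tau=T/N$ with $N\in\N$, and let $\mu_1,\dots,\mu_N$ be any minimizers in
\eqref{eq:scheme}, starting from $\mu_0=\rho^h_0$. Their piecewise constant
interpolation is
\[
  \rho^{h,\tau}_0=\mu_0,\qquad
  \rho^{h,\tau}_t=\mu_k\quad\text{for }t\in((k-1)\tau,k\tau].
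\]
We fix an arbitrary sequence $(h,\tau)=(h_n,\tau_n)$ with
\[
  h_n\to0,\qquad\tau_n\to0,\qquad h_n/\tau_n\to0,
\]
and write $\rho^n=\rho^{h_n,\tau_n}$. The index $n$ is usually omitted from $h$,
$\tau$ and $\mu_k$. Constants $C$ do not depend on $n$ or $t$.

\subsection{Main results}\mbox{}

\medskip
\noindent\framebox{\begin{minipage}{0.96\linewidth}
\textbf{Assumptions.} The potential $V:\R^d\to\R$ is Lipschitz. The initial data
$\rho^h_0\in\calP(\calT^h)$ converge narrowly to $\rho_0\in\calP(\Omega)$, and
$\limsup_{h\to0}\calF^h(\rho^h_0)<\infty$. One of the following holds.
\begin{itemize}[leftmargin=3.5em]
  \item[(D)] $f$ is as in Section~\ref{sec:model-D}, and $f(s)/s\to\infty$ as
  $s\to\infty$.
  \item[(CM)] $f$ is as in Section~\ref{sec:model-CM}.
\end{itemize}
\end{minipage}}
\medskip

Only the values of $V$ near $\overline\Omega$ matter, so every $V\in C^1(\R^d)$ is
allowed.

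\begin{theorem}[Nonlinear diffusion]\label{th:diffusion}
Assume \textup{(D)}. A subsequence of $\rho^n$ converges in $W_2$, uniformly on
$[0,T]$, to an absolutely continuous curve $\rho$ starting at $\rho_0$. This curve
is a weak solution of \eqref{eq:diffusion} in the sense of
Definition~\ref{def:solution}.
\end{theorem}

\begin{theorem}[Crowd motion]\label{th:crowd}
Assume \textup{(CM)}. A subsequence of $\rho^n$ converges in $W_2$, uniformly on
$[0,T]$, to an absolutely continuous curve $\rho$ starting at $\rho_0$, which is a
weak solution of \eqref{eq:PDE}. Its pressure belongs to $L^2(0,T;H^1(\Omega))$,
and its flux is $j=uv$, where
\[
  v_t=-\nabla V-\nabla p_t=\operatorname{Proj}_{C_{\rho_t}}(-\nabla V)
  \qquad\text{for a.e. }t .
\]
Thus $\rho$ solves \eqref{eq:crowd}.
\end{theorem}

These statements contain Theorems~2.9 and~2.11 of \cite{HS}, where convergence is
also along subsequences (see \cite[Section~1.2]{HS}). Since the sequence
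$(h_n,\tau_n)$ is arbitrary, every limit point of the scheme is a solution, and
the whole family converges whenever the solution is unique.

In \cite{HS} the initial energies are assumed to converge. Under that assumption
we also recover the inequality by which solutions are characterized there.

\begin{proposition}[Energy dissipation]\label{prop:EDI}
If $\calF^h(\rho^h_0)\to\calF(\rho_0)$, the limits in Theorems~\ref{th:diffusion}
and~\ref{th:crowd} satisfy
\begin{equation}\label{eq:EDI}
  \calF(\rho_T)+\frac12\int_0^T\!\!\int_\Omega\frac{|j|^2}u
  +\frac12\int_0^T\!\!\int_\Omega\frac{|\nabla p+u\nabla V|^2}u\le\calF(\rho_0).
\end{equation}
\end{proposition}

\section{Nonlinear diffusion}\label{sec:diffusion}

Everything in this section applies to both (D) and (CM), provided that
\begin{equation}\label{eq:room}
  M|\Omega|>1 .
\end{equation}
This is automatic in case (D). The remaining case of (CM) is trivial and is left
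to Section~\ref{sec:crowd}. The proof has three stages.
\begin{enumerate}
  \item We prove \eqref{eq:key-intro} and deduce a $BV$ bound on the pressure.
  \item We extract weak limits $u$, $j$, $p$.
  \item We check that $j=-\nabla p-u\nabla V$, that $p$ is a pressure for $u$, and
  that \eqref{eq:CE} holds.
\end{enumerate}
By \eqref{eq:room}, $\Omega$ is an increasing union of connected Lipschitz open
sets $\omega\Subset\Omega$ with $M|\omega|>1$. The letter $\omega$ always denotes
one of them. We put $r=1+1/d\in(1,2]$ and recall three standard facts.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} The space $BV(\omega)$ embeds compactly in $L^1(\omega)$ and
  continuously in $L^r(\omega)$. If $\bar w$ is the mean of $w$ on $\omega$, then
  $\|w-\bar w\|_{L^1(\omega)}\le C|Dw|(\omega)$ \cite[Chapter~3]{AFP}.
  \item\label{F2} If $w\in L^1_{\rm loc}(\Omega)$ and $\nabla w\in L^s(\Omega)$
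  with $s\in\{1,2\}$, then
  $\|w\|_{W^{1,s}(\Omega)}\le C(\|\nabla w\|_{L^s(\Omega)}+\|w\|_{L^1(\omega)})$
  \cite[Section~1.1.11]{Maz}.
  \item\label{F3} On a set of finite measure, if $a_n\rightharpoonup a$ in $L^1$
  and $b_n\to b$ a.e.\ with $|b_n|\le C$, then $a_nb_n\rightharpoonup ab$ in $L^1$.
  This follows from Egorov's theorem and the equi-integrability of $(a_n)$.
\end{enumerate}

\subsection{The pressure inequality}
Let $\mu\in\calP(\calT^h)$, and let $\rho=h^d\sum_xu_x\delta_x$ minimize
$\calF^h+\frac1{2\tau}W_2^2(\cdot,\mu)$. Let $(\gamma_{xy})$ be an optimal plan
with first marginal $\rho$ and second marginal $\mu$. Define the flux and the
speed by
\[
  j_x=\frac1{h^d}\sum_y\gamma_{xy}\,\frac{x-y}\tau,\qquad
  g=\frac{W_2(\rho,\mu)}\tau .
\]
Since $\sum_y\gamma_{xy}=h^du_x$ and $\int u=1$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:CS}
  \Big(\int|j|\Big)^2\le\int\frac{|j|^2}u\le g^2 .
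\end{equation}
We take $h$ so small that $Mh^d\#\calT^h>1$.

\begin{lemma}[Pressure inequality]\label{lem:key}
There is a pressure $p$ for $u$ on $\calT^h$ such that, whenever
$e\in\{\pm e_1,\dots,\pm e_d\}$ and $x,x+he\in\calT^h$,
\begin{equation}\label{eq:key}
  \frac{p_x-p_{x+he}}h\le e\cdot j_x+u_x\frac{V(x+he)-V(x)}h+\frac h{2\tau}\,u_x .
\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ by $+\infty$ to $(-\infty,0)$, and put
$c(x,y)=V(x)+|x-y|^2/(2\tau)$. Let $\Pi$ be the polytope of nonnegative matrices
with second marginal $\mu$. The plan $\gamma$ minimizes over $\Pi$ the convex
function
\[
  \pi\mapsto h^d\sum_xf\Big(h^{-d}\sum_y\pi_{xy}\Big)+\sum_{x,y}c(x,y)\pi_{xy}.
\]
At the point $\pi_{xy}=\mu(\{y\})/\#\calT^h$ of $\Pi$, all arguments of $f$ lie in
$(0,M)$, the interior of its domain. So the sum and chain rules for
subdifferentials apply \cite[Theorems~23.8 and~23.9]{Rock}. They give
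$q_x\in\partial f(u_x)$ such that $\gamma$ minimizes the linear function
$\sum_{x,y}(q_x+c(x,y))\pi_{xy}$ over $\Pi$. Consequently, if $\gamma_{xy}>0$,
then $x$ minimizes $z\mapsto q_z+c(z,y)$ on $\calT^h$. Comparing $x$ with
$x'=x+he$, we get
\begin{equation}\label{eq:neighbor}
  q_x-q_{x'}\le V(x')-V(x)+h\,e\cdot\frac{x-y}\tau+\frac{h^2}{2\tau}
  \qquad\text{if }\gamma_{xy}>0 .
\end{equation}
Set $p_x=u_xq_x-f(u_x)$. It satisfies \eqref{eq:law}, because $f(0)=0$ and
$q_x=f'(u_x)$ when $0<u_x<M$. The subgradient inequality
$f(u_x)\ge f(u_{x'})+q_{x'}(u_x-u_{x'})$ can be rewritten as
\[
  p_x-p_{x'}\le u_x(q_x-q_{x'}).
\]
Multiplying \eqref{eq:neighbor} by $h^{-d}\gamma_{xy}$ and summing over $y$ bounds
the right-hand side, and gives \eqref{eq:key}.
\end{proof}

\begin{lemma}[$BV$ bound]\label{lem:BV}
If $h\le\tau$ and $h$ is small enough, depending on $\omega$, then
$\|p\|_{BV(\omega)}\le C_\omega(1+g)$.
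\end{lemma}

\begin{proof}
For small $h$, every cell of $h\Z^d$ that meets $\overline\omega$ has its center
in $\calT^h$. Summing over ordered pairs of neighbors in $\calT^h$, and using
\eqref{eq:key} and \eqref{eq:CS}, we find
\[
  |Dp|(\omega)\le h^{d-1}\sum_{x,e}(p_x-p_{x+he})^+\le2d\,\big(g+\Lip(V)+1\big).
\]
Fix $a$ with $1/|\omega|<a<M$. Since $\int u=1$, the set $A=\omega\cap\{u\le a\}$
has measure at least $|\omega|-1/a>0$. On this set $p\le L(a)$. By \ref{F1}, the
mean of $p$ on $\omega$ is therefore at most $L(a)+C|Dp|(\omega)/|A|$. As $p\ge0$,
this bounds $\|p\|_{L^1(\omega)}$.
\end{proof}

\subsection{Compactness results}
For $t\in((k-1)\tau,k\tau]$, let $u^n_t$, $j^n_t$, $p^n_t$ and $g^n_t$ be the
density, flux, pressure and speed of the step from $\mu_{k-1}$ to $\mu_k$.

\begin{lemma}[Convergence of the curves]\label{lem:curves}
Along a subsequence, $\rho^n$ converges uniformly in $W_2$ to an absolutely
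continuous curve $\rho:[0,T]\to\calP(\overline\Omega)$ starting at $\rho_0$. In
addition,
\begin{equation}\label{eq:bounds}
  \calF^h(\rho^n_t)\le C,\qquad\int_0^T(g^n_t)^2\dd t\le C,\qquad
  W_2(\rho^n_t,\rho_t)\to0\ \text{ for every }t .
\end{equation}
\end{lemma}

\begin{proof}
Minimality gives
$\calF^h(\mu_k)+\frac1{2\tau}W_2^2(\mu_k,\mu_{k-1})\le\calF^h(\mu_{k-1})$. The
energies are bounded below uniformly in $h$, because $f$ is bounded below.
Summing over $k$ proves the first two bounds. Extend $g^n$ by zero beyond $T$. For
$s<t$, the triangle inequality gives
\[
  W_2(\rho^n_s,\rho^n_t)\le\int_s^{t+\tau}g^n\le C\sqrt{t-s+\tau}.
\]
As $(\calP(\overline\Omega),W_2)$ is compact, the Arzel\`a--Ascoli argument yields
a uniformly convergent subsequence. We may also assume that $g^n$ has a weak limit
$\bar g$ in $L^2$. Then $W_2(\rho_s,\rho_t)\le\int_s^t\bar g$, so $\rho$ is
absolutely continuous.
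\end{proof}

The next three lemmas use only \eqref{eq:bounds}, the condition $h/\tau\to0$, and
the one-step estimates above. It does not matter from which measure each step
starts.

\begin{lemma}[Weak limits]\label{lem:weak}
For every $t$ we have $\rho_t=u_t\calL^d$ with $u_t\le M$, and
$u^n_t\rightharpoonup u_t$ in $L^1(B)$. Along a subsequence,
\[
  (u^n,j^n)\rightharpoonup(u,j)\ \text{ in }L^1((0,T)\times B),\qquad
  p^n\rightharpoonup p\ \text{ in }L^r((0,T)\times\omega)\ \text{ for every }\omega .
\]
The functions $u$ and $j$ vanish a.e.\ outside $\Omega$. Moreover,
$p\in L^2(0,T;L^1(\omega))$ and
\begin{equation}\label{eq:action}
  \int_0^T\!\!\int_\Omega\frac{|j|^2}u\le\liminf_n\int_0^T(g^n_t)^2\dd t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $\int_Bf(u^n_t)\le C$. In both cases (D) and (CM), this
makes the densities $u^n_t$ equi-integrable, uniformly in $n$ and $t$. Since
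$W_2(u^n_t\calL^d,\rho^n_t)\le\sqrt d\,h$, the Dunford--Pettis theorem gives the
assertions on $u^n_t$ and $u^n$. The limit vanishes a.e.\ outside $\Omega$ because
$|\partial\Omega|=0$.

For a measurable set $A\subset(0,T)\times B$, \eqref{eq:CS} and \eqref{eq:bounds}
give $\iint_A|j^n|\le C(\iint_Au^n)^{1/2}$. Thus $j^n$ is equi-integrable too, and
has a weak limit $j$ along a subsequence. The function $(u,j)\mapsto|j|^2/u$ is
convex and lower semicontinuous. Its integral over $(0,T)\times B$ is therefore
weakly lower semicontinuous. This proves \eqref{eq:action} and shows that $j=0$
a.e.\ where $u=0$.

Finally, Lemma~\ref{lem:BV} and \ref{F1} bound $p^n$ in $L^2(0,T;L^r(\omega))$. A
diagonal argument over $\omega$ gives $p$.
\end{proof}

\subsection{Convergence results}

\begin{lemma}[The flux]\label{lem:flux}
We have $p\in L^2(0,T;W^{1,1}(\Omega))$ and $j=-\nabla p-u\nabla V$.
\end{lemma}

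\begin{proof}
Fix a direction $e$, and let $b^n$ be the grid function $(V(x+he)-V(x))/h$. It is
bounded by $\Lip(V)$. If $V$ is differentiable at $z\in\Omega$ and $x$ is the
center of the cell containing $z$, then expanding $V(x+he)$ and $V(x)$ around $z$
gives $b^n(z)=e\cdot\nabla V(z)+o(1)$. By Rademacher's theorem,
$b^n\to e\cdot\nabla V$ a.e.\ in $\Omega$.

Multiply \eqref{eq:key} by a nonnegative $\zeta\in C_c^\infty((0,T)\times\Omega)$
and integrate. For large $n$, a translation in space gives
\[
  \iint p^n\,\frac{\zeta(t,z)-\zeta(t,z-he)}h
  \le\iint\zeta\,\Big(e\cdot j^n+u^nb^n+\frac h{2\tau}u^n\Big).
\]
By Lemma~\ref{lem:weak}, \ref{F3} and $h/\tau\to0$, the limit is
\[
  \iint p\;e\cdot\nabla\zeta\le\iint\zeta\;e\cdot(j+u\nabla V).
\]
Replacing $e$ by $-e$ shows that equality holds. Hence $\nabla p=-j-u\nabla V$ in
the sense of distributions. The right-hand side belongs to $L^2(0,T;L^1(\Omega))$
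by \eqref{eq:action}, and \ref{F2} completes the proof.
\end{proof}

\begin{lemma}[The pressure]\label{lem:law}
The function $p$ is a pressure for $u$.
\end{lemma}

\begin{proof}
Clearly $p\ge0$. Fix $\omega$ and set
\[
  \delta_n(t)=\int_{\omega\cap\{u_t<M\}}\min\big\{|p^n_t-L(u_t)|,1\big\}\dd x .
\]

\emph{Step 1. A fixed time.} Fix $t$ and $R$, and consider any subsequence along
which $g^n_t\le R$. By Lemma~\ref{lem:BV} and \ref{F1}, a further subsequence of
$p^n_t$ converges a.e.\ in $\omega$ to some $\tilde p\ge0$. For $0<a<M$, the
relation \eqref{eq:law} and the monotonicity of $L$ give
\[
  (u^n_t-a)\arctan\big(p^n_t-L(a)\big)\ge0 .
\]
By \ref{F3}, it follows that $(u_t-a)\arctan(\tilde p-L(a))\ge0$ a.e.\ in $\omega$,
simultaneously for all rational $a\in(0,M)$. At a point where $u_t<M$, letting
$a\downarrow u_t$ gives $\tilde p\le L(u_t)$. The opposite inequality follows by
letting $a\uparrow u_t$ if $u_t>0$, and from $L(0)=0$ if $u_t=0$. So
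$\delta_n(t)\to0$ along the further subsequence. Since the first subsequence was
arbitrary,
\[
  \delta_n(t)\,\mathbf 1_{\{g^n_t\le R\}}\to0 .
\]

\emph{Step 2. Integration in time.} By \eqref{eq:bounds}, the set
$\{t:g^n_t>R\}$ has measure at most $C/R^2$. Dominated convergence then gives
$\limsup_n\int_0^T\delta_n\le C|\omega|/R^2$ for every $R$. Hence $p^n\to L(u)$ in
measure on the part of $(0,T)\times\omega$ where $u<M$. As
$p^n\rightharpoonup p$ in $L^r$ with $r>1$, we conclude that $p=L(u)$ a.e.\ on
that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diffusion}]
After Lemmas~\ref{lem:curves}--\ref{lem:law}, only \eqref{eq:CE} remains. Let
$\varphi\in C^\infty(\R^d)$, and let $\gamma$, $j^{(k)}$ and
$d_k=W_2(\mu_k,\mu_{k-1})$ be the plan, flux and length of the $k$th step.
Taylor's formula gives
\[
  \int\varphi\dd(\mu_k-\mu_{k-1})
  =\sum_{x,y}\gamma_{xy}\big(\varphi(x)-\varphi(y)\big)
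  =\tau\int\nabla\varphi\cdot j^{(k)}\dd x+O(d_k^2+hd_k).
\]
The error $hd_k$ comes from replacing $\nabla\varphi(x)$ by its mean on the cell
of $x$, and is estimated by \eqref{eq:CS}. By \eqref{eq:bounds},
$\sum_kd_k^2\le C\tau$ and $\sum_kd_k\le C$. Summing up to
$k=\lceil t/\tau\rceil$, we obtain
\[
  \int\varphi\dd(\rho^n_t-\rho^n_0)
  =\int_0^{\tau\lceil t/\tau\rceil}\!\!\int_B\nabla\varphi\cdot j^n\dd x\dd s
  +O(\tau+h).
\]
Letting $n\to\infty$ and using Lemma~\ref{lem:weak} gives \eqref{eq:CE}.
\end{proof}

\section{Crowd motion model}\label{sec:crowd}

In this section we assume (CM). What is left is a property of the limit equation,
and does not involve the scheme.

\begin{lemma}[Orthogonality]\label{lem:orth}
Every weak solution of \eqref{eq:PDE} has $p\in L^2(0,T;H^1(\Omega))$. Moreover,
for a.e.\ $t$,
\begin{equation}\label{eq:orth}
  \int_\Omega\nabla q\cdot j_t\dd x=0\qquad\text{for all }q\in H^1_{u_t}.
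\end{equation}
\end{lemma}

\begin{proof}
Since $u\le1$, we have $|j|^2\le|j|^2/u$. So $j$ and $\nabla p=-j-u\nabla V$ are
square integrable, and \ref{F2} (valid for any ball $\omega\Subset\Omega$) gives
the first assertion. By density, \eqref{eq:CE} extends to all
$\varphi\in H^1(\Omega)$. Let $t\in(0,T)$ be a Lebesgue point of
$s\mapsto j_s\in L^2(\Omega;\R^d)$, and let $q\in H^1_{u_t}$. The function
$s\mapsto\int qu_s$ has derivative $\int\nabla q\cdot j_t$ at $t$. It also has a
maximum there, because $\int qu_s\le\int q=\int qu_t$. This proves
\eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crowd}]
If $|\Omega|>1$, Section~\ref{sec:diffusion} gives a subsequence converging to an
absolutely continuous weak solution. Suppose that $|\Omega|\le1$.
Lemma~\ref{lem:curves} and the first paragraph of the proof of
Lemma~\ref{lem:weak} do not use \eqref{eq:room}, and they give a limit curve with
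$u_t\le1$. This forces $|\Omega|=1$ and $u\equiv1$, which is a weak solution with
$p=\max_{\overline\Omega}V-V$ and $j=0$.

In both cases, set $v=-\nabla V-\nabla p$. We have $\nabla p=0$ a.e.\ on
$\{p=0\}$, which contains $\{u<1\}$. Hence $\nabla p=u\nabla p$ and $j=uv$. For
a.e.\ $t$, Lemma~\ref{lem:orth} shows that $v_t\in C_{\rho_t}$ and
$\int\nabla p_t\cdot v_t\dd\rho_t=0$. Therefore every $w\in C_{\rho_t}$ satisfies
\[
  \int_\Omega(-\nabla V-v_t)\cdot(w-v_t)\dd x
  =\int_\Omega\nabla p_t\cdot(w-v_t)\dd\rho_t
  =\int_\Omega\nabla p_t\cdot w\dd\rho_t\le0 .
\]
This is the variational inequality that characterizes
$v_t=\operatorname{Proj}_{C_{\rho_t}}(-\nabla V)$.
\end{proof}

\section{The energy-dissipation inequality}\label{sec:EDI}

The main theorems are now proved. To obtain \eqref{eq:EDI}, we apply the same
lemmas once more, with shorter time steps.

\begin{proof}[Proof of Proposition~\ref{prop:EDI}]
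Both integrals in \eqref{eq:EDI} equal $I=\int_0^T\!\int_\Omega|j|^2/u$. We may
assume \eqref{eq:room}, since otherwise $\rho$ is constant and $j=0$. We work along
the subsequence selected above.

For $0<s\le\tau$, let $G_k(s)$ be the minimum of
$\calF^h+\frac1{2s}W_2^2(\cdot,\mu_{k-1})$, attained at some $\mu_{k,s}$. The
function $G_k$ is nonincreasing and at most $\calF^h(\mu_{k-1})$. Using
$\mu_{k,s}$ as a competitor for nearby values of $s$, we see that
$-G_k'(s)=W_2^2(\mu_{k,s},\mu_{k-1})/(2s^2)$ wherever $G_k$ is differentiable. We
insert this in $\int_0^\tau(-G_k')\le\calF^h(\mu_{k-1})-G_k(\tau)$, put
$s=\theta\tau$, and sum over $k$. The result is
\begin{equation}\label{eq:DeGiorgi}
  \calF^h(\rho^n_T)+\frac12\int_0^T(g^n_t)^2\dd t+\frac12\int_0^1A_n(\theta)\dd\theta
  \le\calF^h(\rho^h_0),
\end{equation}
where $A_n(\theta)=\sum_k\tau\,W_2^2(\mu_{k,\theta\tau},\mu_{k-1})/(\theta\tau)^2$.

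We claim that $\liminf_nA_n(\theta)\ge I$ for each $\theta\in(0,1)$. We may assume
that this lower limit is finite, and pass to a subsequence that realizes it.
Consider the curves equal to $\mu_{k,\theta\tau}$ on $((k-1)\tau,k\tau]$. Their
energies are bounded, and their squared speeds have integral $A_n(\theta)$. They
converge to $\rho$, because $W_2^2(\mu_{k,\theta\tau},\mu_{k-1})\le C\tau$. So they
satisfy \eqref{eq:bounds}, and $h/(\theta\tau)\to0$. Lemmas~\ref{lem:weak},
\ref{lem:flux} and~\ref{lem:law} now give a pressure $p^\theta$ for the same
density $u$ such that
\[
  j^\theta=-\nabla p^\theta-u\nabla V\qquad\text{satisfies}\qquad
  \iint\frac{|j^\theta|^2}u\le\liminf_nA_n(\theta).
\]
In case (D), $p^\theta=L(u)=p$, and the claim follows. In case (CM),
$p^\theta_t\in H^1_{u_t}$ for a.e.\ $t$, as in the proof of Lemma~\ref{lem:orth}.
The difference $j^\theta-j=\nabla p-\nabla p^\theta$ vanishes where $u<1$, so
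\eqref{eq:orth} gives $\iint j\cdot(j^\theta-j)/u=0$. Hence
$\iint|j^\theta|^2/u\ge I$, and the claim follows again.

It remains to let $n\to\infty$ in \eqref{eq:DeGiorgi}. Since $f$ is convex and
lower semicontinuous and $u^n_T\rightharpoonup u_T$, we have
$\liminf_n\calF^h(\rho^n_T)\ge\calF(\rho_T)$. By \eqref{eq:action}, the claim and
Fatou's lemma, each of the other two terms has lower limit at least $I/2$.
\end{proof}

\begin{remark}
The last term of \eqref{eq:EDI} is the time integral of the Fisher information of
\cite{HS}. In case (CM) this is immediate from $\nabla p=u\nabla p$. In case (D),
with $f\in C^2(0,\infty)$, that information is
$\frac12\int|\nabla\ell(u)+\sqrt u\,\nabla V|^2$, where $\ell'(s)=L'(s)/\sqrt s$
and $\ell(u)$ is required to lie in $H^1(\Omega)$.

To compare the two expressions, fix a time at which $p=L(u)\in W^{1,1}(\Omega)$
and $\nabla p/\sqrt u\in L^2(\Omega)$. The function
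$\ell_\varepsilon(s)=\int_1^s\max\{\sigma,\varepsilon\}^{-1/2}L'(\sigma)\dd\sigma$
is a Lipschitz function of $L(s)$. The Sobolev composition rule gives
$\nabla\ell_\varepsilon(u)=\max\{u,\varepsilon\}^{-1/2}\nabla p$; both sides vanish
a.e.\ where $p$ is zero or takes one of the countably many values at which $L$ is
flat. As $\varepsilon\to0$, these gradients converge to $\nabla p/\sqrt u$ in
$L^2$. Also $\ell_\varepsilon(u)\to\ell(u)$ pointwise, with the normalization
$\ell(1)=0$, and this limit is finite on $\{u>0\}$. By Poincar\'e's inequality,
$\ell(u)\in H^1(\Omega)$ and $\nabla\ell(u)=\nabla p/\sqrt u$, as required.
\end{remark}

\end{document}
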